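\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\RR{{\mathbf R}}
\newcommand\CC{{\mathbf C}}
\DeclareMathOperator\Sper{Sper}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Hom{Hom}

\title[The Pierce--Birkhoff conjecture for $C^2$ splines]{The Pierce--Birkhoff conjecture for $C^2$ splines in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ be a piecewise polynomial function on $\R^3$, with arbitrary semialgebraic pieces. We show that if $\varphi$ is of class $C^2$, then it is a supremum of infima of finitely many polynomials. This follows from the Connectedness conjecture in three variables, which we prove for every pair of points of the real spectrum and all polynomials whose cubes lie outside the separating ideal. The proof runs a Newton algorithm along two branches at once, and controls it by an inequality of Clifford type.
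\end{abstract}

\maketitle

\section{Introduction}

The Pierce--Birkhoff conjecture \cite{BP}\cite{HI} predicts that every continuous piecewise polynomial function on $\R^n$ has the form $\sup_i\inf_j f_{ij}$, for finitely many polynomials $f_{ij}$. Mah\'e proved it for $n=2$ \cite{Ma1}, and Lai, Lim and Ren recently found a counterexample in higher dimension \cite{LLR}. For $n=3$ it is open; in that case Mah\'e obtained such an expression outside finitely many arbitrarily small balls \cite{Ma2}. Here we prove the conjecture on all of $\R^3$ for functions of class $C^2$ (Theorem \ref{PB}). Nothing is assumed about the degrees of the polynomials or the singularities of the walls between the pieces. We do not settle the case of functions which are only continuous, or only $C^1$.

\smallskip
Madden \cite{Mad} translated the conjecture into a statement about two points $\alpha,\beta$ of the real spectrum and their separating ideal $\langle\alpha,\beta\rangle$. Lucas, Madden, Schaub and Spivakovsky \cite{LMSS1} derived it from their {\em Connectedness conjecture}: the zero sets of finitely many polynomials $g_i\notin\langle\alpha,\beta\rangle$ cannot disconnect $\alpha$ from $\beta$. In dimension three this was proved in \cite{LSS} when $\langle\alpha,\beta\rangle$ has height at most $2$, when it contains a coordinate, and when the pair has complexity at most $1$. The complexity counts the generations of approximate roots \cite{LMSS2} needed to describe the pair. We prove the statement for pairs of any complexity, under the stronger hypothesis $g_i^3\notin\langle\alpha,\beta\rangle$ (Theorem \ref{connected}).

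\smallskip
As in those articles, the aim is to find coordinates in which the $g_i$ behave like monomials at both points. We treat the variable $z$ by differentiation, in the spirit of Thom's lemma as used in \cite{Ma1}. For the other direction we bound the length of the Newton polygon of a new polynomial by twice the number of monomials already found (Proposition \ref{clifford}). This bound adapts the classical argument for Clifford's theorem, using the Bezoutian of two polynomials \cite{SS}.

\medskip
Section 2 recalls separating ideals and replaces $\alpha$ and $\beta$ by two Puiseux branches. Section 3 introduces the coordinates. We prove the inequality in section 4 and run the algorithm in section 5. The applications are in section 6.

\section{Separating ideals}

\subsection{Known results}
Put $A=\R[x,y,z]$. We refer to \cite{BCR} for the real spectrum $\Sper A$, and we identify semialgebraic subsets of $\R^3$ with constructible subsets of $\Sper A$. A function $\varphi$ on $\R^3$ is {\em piecewise polynomial} if $\R^3$ is a finite union of closed semialgebraic sets on each of which $\varphi$ is a polynomial.

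For $\alpha,\beta\in\Sper A$, the {\em separating ideal} $I=\langle\alpha,\beta\rangle$ is generated by the $f$ with $f(\alpha)\geq0\geq f(\beta)$. An element outside $I$ has the same nonzero sign at $\alpha$ and $\beta$. The ideal $I$ is convex for both orderings, and if $I\neq A$ its radical is a real prime ideal \cite{Mad}.

\begin{theorem}\label{madden}\cite{Mad}
A piecewise polynomial function $\varphi$ is a finite supremum of infima of polynomials if and only if the following holds for all $\alpha,\beta$. If $\varphi_\alpha,\varphi_\beta\in A$ agree with $\varphi$ at $\alpha$ and $\beta$ respectively, then $\varphi_\alpha-\varphi_\beta\in\langle\alpha,\beta\rangle$.
\end{theorem}

\begin{theorem}\label{height2}\cite[Section 3]{LSS}
Assume that $I$ has height at most $2$, and let $g_1,\dots,g_s\in A\setminus I$. Then $\alpha$ and $\beta$ lie in the same connected component of $\{g_1\cdots g_s\neq0\}$.
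\end{theorem}

\subsection{Reduction to two branches}\label{reduction}
Until the end of section 5 we assume that $\sqrt I=(x,y,z)$. We call $f\in A$ {\em large} if $f^3\notin I$, and we fix large polynomials $g_1,\dots,g_s$.

The ordering of the finite dimensional real vector space $A/I$ is lexicographic. Hence there are ideals
$$A=I_0\supset I_1\supset\dots\supset I_k=I$$
with one-dimensional quotients, and positive elements $e_j\in I_j\setminus I_{j+1}$, such that $h/e_j$ is infinitesimal at $\alpha$ and $\beta$ for all $h\in I_{j+1}$. We take $e_0=1$. The large elements are those outside some $I_N$, and a product of three large elements is not in $I$.

Consider the component of $\{g_1\cdots g_s\ne0\}$ containing $\alpha$, and its subset where all $e_j>0$. Map this subset to an affine space by the coordinates and the quotients $h/e_j$, where $h$ runs over generators of $I_{j+1}$. The origin is in the closure of the image. The curve selection lemma gives a half-branch in this component along which $e_j>0$ and all $h/e_j$ tend to $0$. We replace $\alpha$ by this half-branch, and likewise $\beta$. We keep the ideals $I_j$ and $I$.

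If $N=1$, the $g_i$ do not vanish at the origin. Otherwise, after a linear change of coordinates, $e_1=x$ and $I_2=(x^2,y,z)$. If $N=2$, the $g_i$ do not vanish on a thin truncated cone around the positive $x$-axis, which contains both branches. In both cases $\alpha$ and $\beta$ lie in the same component. So we assume $N\geq3$. Adding to $z$ a combination of $y$ and $x^2$, we arrange that $z\notin I_3$.

Let $\RR$ be the field of real algebraic Puiseux series in $x>0$, let $\CC$ be the completion of $\RR(i)$, and put $|a|=2^{-\ord a}$. Parametrized by $x$, the branches are points $\alpha,\beta\in\RR^2$. We call them the {\em ends}. A {\em limit} at an end is a limit as $x\to0^+$. We write $f\sim g$ if $f/g$ has the same finite nonzero limit at both ends.

\begin{lemma}\label{rule}
If $p_1,\dots,p_r\in A$ are not all in $I$, then $(p_1:\dots:p_r)$ has the same limit at both ends. The same holds for $(p_1:\dots:p_r:x^nq)$, where $n\in\Z$ and $q\notin I$, provided that at some end some entry is at least as big as a product of three large elements.
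\end{lemma}

\begin{proof}
The first limit is given by the classes of the $p_i$ in $I_j/I_{j+1}$, where $I_j$ is the smallest ideal of the chain containing them all. The second statement is a case of the first if $n\geq0$. If $n<0$, multiply all entries by $x^{-n}$.
\end{proof}

\section{Charts associated with two branches}

Let $y_0$ be the common initial part of the series $y(\alpha)$ and $y(\beta)$, and put $u=y-y_0$. Adding terms of very high order to the two series, we may assume that $y_0$ is a finite sum and that $u(\alpha),u(\beta)\neq0$. Exchanging the ends and changing the sign of $y$ if necessary, we assume $|u(\alpha)|\leq|u(\beta)|$ and $u(\beta)>0$. By construction
\begin{equation}\label{distinct}
u(\alpha)/u(\beta)\ \text{does not tend to}\ 1,
\end{equation}
and every conjugate $y_0'\neq y_0$ of $y_0$ over $\C((x))$ satisfies $|y_0'-y_0|>|u(\beta)|$.

A {\em chart} consists of $G\in A$ and a series $\sigma(u)$ with real Puiseux coefficients, such that $|\sigma|<1$ and $G(x,y_0+u,\sigma(u))=0$. We allow two kinds.
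\begin{itemize}
\item In a {\em disc chart}, $\sigma$ is a power series in $u$, convergent for $|u|\leq|u(\beta)|$.
\item In an {\em annulus chart}, $u(\alpha)>0$ and $\sigma$ is a Laurent series in a root of $u$, convergent for $|u(\alpha)|\leq|u|\leq|u(\beta)|$.
\end{itemize}
We put $v=z-\sigma(u)$ and require $v(\alpha)v(\beta)>0$.

Every $h\in A$ is then a sum of {\em terms} $c_{kl}u^kv^l$. At an end $\omega$ we have the Gauss norm
$$\|h\|_\omega=\max|c_{kl}|\,|u(\omega)|^k|v(\omega)|^l\ \geq\ |h(\omega)|.$$
The terms attaining the maximum are {\em dominant} at $\omega$. In a disc chart we also use the {\em corner norm}, for which $\|u\|=|u(\beta)|$ and $\|v\|=\max(|v(\alpha)|,|v(\beta)|)$. It bounds the other two norms.

We write $h=o(m)$ if $\|h\|<\|m\|$. If no norm is specified, this is meant at both ends. Finally we put
$$\{f,g\}=f_yg_z-f_zg_y=f_ug_v-f_vg_u.$$

\begin{definition}
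An element $h\in A$ is {\em regular} if $h=m_1+\dots+m_r+o(m_1)$, where the $m_i$ are terms of $h$ and $h\sim m_1\sim\dots\sim m_r$. In a disc chart we require moreover that the $m_i$ do not involve $u$, and that the estimate holds for the corner norm too.
\end{definition}

By (\ref{distinct}) the $m_i$ have different degrees in $v$. If one of them has degree $0$, we call it the {\em base term} of $h$.

\begin{definition}\label{adapted}
A chart is {\em adapted to $I_j$} if the following conditions hold.
\begin{enumerate}
\item Every $h\notin I_j$ is regular.
\item We have $G\notin I_{j+1}$ and $G_z\notin I_j$, and $G$ is regular of the form $\mu v+o(\mu v)$, with $\mu$ a monomial in $u$.
\item If $G\in I_j$, there is a monomial $\rho$ in $u$, with $|v|<|\rho|$ at both ends, which has the following property. For the two Gauss norms with $\|u\|=|u(\omega)|$ and $\|v\|=|\rho(\omega)|$, we have
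$$\|h\|=\|h|_{v=0}\|\quad(h\notin I_j),$$
$$\|h\|\leq\|\mu\rho\|\quad\text{and}\quad\|h|_{v=0}\|<\|\mu\rho\|\quad(h\in I_j).$$
\item In an annulus chart there is $e\notin I_j$, with a base term involving $u$, such that $\{e,G\}\sim e\mu/u$.
\end{enumerate}
\end{definition}

The disc chart $G=z$, $\sigma=0$ is adapted to $I_2$, with $\rho=x$.

\medskip
Fix now a chart adapted to $I_j$, with $j<N$. Let $f$ be a generic real linear combination of generators of $I_j$. Then $f\notin I_{j+1}$, so $f$, $G$, $G_z$ and $e$ are large. For each of our norms, $f$ has maximal norm in $I_j$. Moreover the exponents of the dominant terms of any element of $I_j$ of that norm occur among those of $f$. For $h\notin I_j$ both $h$ and $h+f$ are regular, so $\|f\|_\omega\leq\|h\|_\omega$.

Put $b=f|_{v=0}$. If $f_z\in I_j$, then $\|f-b\|=\|vf_z\|<\|f\|$, and we put $T=0$. Otherwise $f_z$ is regular, and we let $T$ be the primitive in $v$, vanishing at $v=0$, of the sum of its dominant terms. In both cases, for each of our norms,
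\begin{equation}\label{split}
f=b(u)+T+o(f),\qquad \|f\|=\max(\|b\|,\|T\|),
\end{equation}
and every term of $T$ is $\sim vf_v$. Only $b$ remains to be understood.

We say that an end $\omega$ is {\em active} if $\|b\|_\omega=\|f\|_\omega$. It is {\em folded} if it is active and $b$ has at least two dominant terms there.

\section{An inequality of Clifford type}

We consider monomials $cu^k$ modulo $x^\Z$ and modulo constants of absolute value $1$. Let $S$ be the set of classes of base terms of elements $h\notin I_j$. It is finite and contains $1$. Let $S^3$ be the set of products of three elements of $S$.

Let $\Lambda$ be a group of such classes generated by finitely many terms of series $h|_{v=0}$, $h\in A$. We take it large enough to contain $u$, the set $S$ and the dominant terms of $b$ at both ends. Its torsion subgroup $\Lambda_0$ consists of the classes of constants; let $n_0$ be its order. Rescaling the exponent of $u$ gives a surjection $\Lambda\to\Z$ with kernel $\Lambda_0$, which we call the {\em height}.

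For an active end $\omega$, let $d_\omega$ be the length of the smallest interval containing the heights of $S$ and of the dominant terms of $b$ at $\omega$.

\begin{prop}\label{clifford}
Let $\omega$ be an active end.
\begin{enumerate}
\item We have $n_0d_\omega\leq2\,\#S$.
\item Assume that the chart is a disc chart and $d_\omega=1$, and let $m_1$ be the linear term of $b$. Then $S$ and $m_1\mu/u$ generate $\Lambda_0$.
\end{enumerate}
\end{prop}

\begin{proof}
If $G\notin I_j$ we use the norm $\|\cdot\|_\omega$. If $G\in I_j$ we increase $\|v\|$ until $\|\mu v\|=\|b\|$. By Definition \ref{adapted}(3) we then still have $\|v\|<|\rho(\omega)|$, and the dominant terms of $G$ and of the elements outside $I_j$ are unchanged. In both cases
\begin{equation}\label{norms}
\|h\|\leq\|f\|=\|b\|\leq\|G\|\qquad(h\in I_j).
\end{equation}
We may assume $d_\omega>0$.

\smallskip
\noindent(i) {\em Conjugate polydiscs.} Substitute $u=x^at^q$ and $v=x^{a'}s$, so that only integer powers of $t$ occur and $\|t\|=\|s\|=1$. Then each $h\ne0$ in $A$ is $x^{\gamma(h)}(\bar h(t,s)+o(1))$, with $\bar h\in\C[t^{\pm1},s]$. For $n\in\Z$, the automorphism $x^c\mapsto e^{2\pi inc}x^c$ of $\CC$ gives a conjugate chart, in which $\bar h$ is multiplied by $e^{2\pi in\gamma(h)}$. So we regard $\bar h$ as a function on
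$$Y=(\Z/\nu\Z)\times\C^*\times\C,$$
where $\nu$ is a common denominator of the orders.

A point of $Y$ determines an open polydisc in $\CC^2$, namely a residue class in a conjugate chart. Suppose that two of these polydiscs meet. Then their conjugates of $y_0$ are at distance at most $|u(\beta)|$, hence equal. Their branches of $\sigma$ are also equal, since $G$ has only one root in $|v|\leq\|v\|$, and that root is simple. Thus the polydiscs coincide, and the two expansions of any $h|_{v=0}$ agree term by term.

Evaluation maps $Y\cap\{s=0\}$ onto $\Hom(\Lambda,\C^*)$, which consists of $n_0$ copies of $\C^*$. We have just seen that different characters give disjoint polydiscs.

\smallskip
\noindent(ii) {\em An auxiliary curve.} Among $e_0,\dots,e_{j-1}$ keep the first one in each class of orders modulo $\Z$, and call these $h_1=1,h_2,\dots,h_m$. Then
\begin{equation}\label{module}
A=\sum_i\R[x]h_i+I_j .
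\end{equation}
The $\bar h_i$ belong to different characters of $\Z/\nu\Z$, so they span a space $L$ of dimension $m$. Its restriction to $s=0$ has dimension at most $\#S$. Moreover every element of $S$ occurs in the restriction to $s=0$ of $\bar f$ or of some $\bar h_i$. For generic $\lambda_i\in\C$ put
$$F=f+\sum_i\lambda_ix^{\gamma(f)-\gamma(h_i)}h_i,\qquad \bar F=\bar f+\sum_i\lambda_i\bar h_i .$$
The coefficients of $F$ lie in the valuation ring $\mathcal O$ of $\CC$. Let $X\subset\CC^2$ be the curve $F=0$.

Since $h_1=1$, Bertini's theorem shows that the divisor of $\bar F$ in $Y$ is smooth and transversal to $s=0$. On $\Hom(\Lambda,\C^*)$ the function $\bar F|_{s=0}$ has $n_0d_\omega$ zeros. By Hensel's lemma they lift to a set $Z$ of $n_0d_\omega$ solutions of $F=G=0$, in disjoint polydiscs. On $Z$ we have
\begin{equation}\label{jac}
|\{F,G\}|=\kappa:=\|f\|\,\|G\|/\|uv\|>\|f\|^2 .
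\end{equation}

Let $L_0\subset L$ consist of the functions vanishing on $\{\bar F=0\}$. On each component of $Y$, the Newton polygon of an element of $L$ lies in that of $\bar F$. Hence an element of $L_0$ is $\bar F$ times a locally constant function. So $L_0$ restricts injectively to $s=0$, and $L$ has rank at most $\#S-\dim L_0$ on $Z$.

Enlarge $Z$ to a finite set $Z'\subset X$, still with points in disjoint polydiscs, such that only the elements of $L_0$ vanish on its reduction. Let $E\subset\CC^{Z'}$ be spanned by the $h_i$, and let $\bar E\subset\C^{Z'}$ be the reduction of $E\cap\mathcal O^{Z'}$. It contains $L/L_0$ and has dimension at most $m$. Therefore
\begin{equation}\label{rank}
\dim\bar E|_Z\leq\#S .
\end{equation}

Call $\bar c\in\C^Z$ a {\em relation} if it annihilates $\bar E|_Z$. We will show that any two relations $\bar c,\bar c'$ satisfy
\begin{equation}\label{isotropic}
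\sum_{p\in Z}\bar c_p\,\bar c'_p\,\overline{\{F,G\}}(p)=0 .
\end{equation}
Extend $\bar c$ by zero and lift it to $c\in\mathcal O^{Z'}$ annihilating $E$; thus $|c_p|<1$ for $p\notin Z$. Lift $\bar c'$ in the same way. By (\ref{norms}) and (\ref{module}),
\begin{equation}\label{small}
\Big|\sum_{p\in Z'}c_p\,h(p)\Big|\leq\|f\|\qquad(h\in\mathcal O[y,z]),
\end{equation}
and likewise for $c'$.

\smallskip
\noindent(iii) {\em Functions associated with relations.} Write
$$F(p)-F(p')=F_1(p,p')(y_p-y_{p'})+F_2(p,p')(z_p-z_{p'})$$
with $F_1,F_2$ polynomials over $\mathcal O$, and similarly for $G$. On $X\times X$ the function
$$K(p,p')=\frac{F_2(p,p')}{y_p-y_{p'}}=-\frac{F_1(p,p')}{z_p-z_{p'}}$$
is regular off the diagonal. Let $\eta=dy/F_z=-dz/F_y$. At a smooth point $p$, the forms $K(p,\cdot)\eta$ and $K(\cdot,p)\eta$ have simple poles with residues $-1$ and $1$. Put
$$U=\sum_{p\in Z'}c_pK(p,\cdot),\qquad U'=\sum_{p\in Z'}c'_pK(\cdot,p).$$

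The curve $X$ meets the polydisc of $p\in Z'$ in an open unit disc $D_p$, with a coordinate $\tau$ vanishing at $p$. On it $|\eta/d\tau|=1/B$, where $B=\|f\|/\|uv\|$. So $U=a_p/\tau+U_p$ on $D_p$, with $U_p$ analytic and $|a_p|=|c_p|B$. We claim that $|U_p|\leq B$.

Consider the Berkovich curve obtained by normalizing $X\cap\{|y|,|z|\leq1\}$. At its boundary points $|y|=1$ or $|z|=1$. Expanding $K$ there in a geometric series and using (\ref{small}), we get $|U|\leq\|f\|<B$.

For $B'>B$, define a function to be $\log\max(|U_p|,B')$ on each $D_p$, and $\log\max(|U|,B')$ elsewhere. The two expressions agree on the annulus $B/B'<|\tau|<1$. So this function is continuous, it is subharmonic in the interior, and it equals $\log B'$ on the boundary. By the maximum principle \cite[Chapter 3]{Th} it is at most $\log B'$. This proves the claim. The same bounds hold for $U'$.

\smallskip
\noindent(iv) {\em Residues.} On $X\times X$ the Bezoutian $\Delta=F_1G_2-F_2G_1$ equals $(G(p')-G(p))K(p,p')$. This is the sum of the residues of $K(p,\cdot)K(\cdot,p')G\eta$ at $p$ and $p'$. By continuity, $\Delta(p,p)=\{F,G\}(p)$ is the residue at $p$ of $K(p,\cdot)K(\cdot,p)G\eta$. Hence
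$$\sum_{p\in Z'}\operatorname{Res}_p(UU'G\eta)=\sum_{p,p'\in Z'}c_pc'_{p'}\Delta(p,p').$$
By (\ref{small}) the right hand side has absolute value at most $\|f\|^2<\kappa$. For $p\notin Z$ we have $|c_p|,|c'_p|<1$, so by (iii) the residue is strictly smaller than $B\|G\|=\kappa$. For $p\in Z$ we have $G(p)=0$, and the residue is $c_pc'_p\{F,G\}(p)$. With (\ref{jac}) this proves (\ref{isotropic}).

Thus the relations form an isotropic subspace for a nondegenerate form on $\C^Z$. So $\dim\bar E|_Z\geq\#Z/2$, and (\ref{rank}) gives (1).

In the situation of (2), the $\bar h_i$ do not depend on $t$, whereas $\bar F$ does. Hence $L_0=0$ and $\bar E=L$. The points of $Z$ correspond to the characters of $\Lambda_0$, and $\overline{\{F,G\}}$ is given on $Z$ by $m_1\mu/u$. If two characters agreed on $S$ and on $m_1\mu/u$, the difference of the two points would be a relation violating (\ref{isotropic}).
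\end{proof}

\section{The Newton algorithm along two branches}

\begin{theorem}\label{algorithm}
There is a chart in which every large element is regular.
\end{theorem}

We keep the notation of sections 3 and 4. The next three lemmas show that $b$ contributes at most one term to $f$.

\begin{lemma}\label{unfolded}
Assume that no end is folded. Then either $b=o(T)$, or both ends are active. In the second case, let $m$ denote at each end the dominant term of $b$. Then $vf_v/m$ has the same finite limit at both ends. In an annulus chart, moreover, $m$ is the same term at both ends.
\end{lemma}

\begin{proof}
By Lemma \ref{rule} applied to $(G_zf:Gf_z)$, the point $(f:vf_v)$ has the same limit at both ends. By (\ref{split}), this limit is $(1:0)$ exactly when $T=o(f)$ at the end considered. Otherwise $T/vf_v$ has the same limit at both ends, and hence so does $b/vf_v$. This gives the first two assertions.

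In an annulus chart, apply Lemma \ref{rule} to
\begin{equation}\label{triple}
\big(f\{e,G\},\ e\{f,G\},\ G\{e,f\}\big).
\end{equation}
The first entry is not in $I$, since it is bigger than $feG_z$. Up to the factor $e\mu/u$, this vector is obtained from $(f,uf_u,vf_v)$ by a matrix which has the same invertible limit at both ends. So $(f:uf_u:vf_v)$ has the same limit at both ends. Subtracting the contribution of $T$, we find that $um_u/m$ is the same at both ends.
\end{proof}

\begin{lemma}\label{annulus}
In an annulus chart no end is folded.
\end{lemma}

\begin{proof}
Let $\omega$ be folded and let $\omega'$ be the other end. Take two dominant terms $m,m'$ of $b$ at $\omega$, such that $W=m'/m$ has height $d>0$. The group $\Lambda/\langle W\rangle$ has order $n_0d$, and $S^3$ injects into it. Indeed, otherwise Lemma \ref{rule} would give $W\sim1$, contradicting (\ref{distinct}).

The set $S$ has at least two heights, by Definition \ref{adapted}(4). If $s_-,s_+\in S$ have minimal and maximal height, then $s_-^2S$ and $s_+^2S$ are disjoint. Therefore
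$$n_0d\geq\#S^3\geq2\,\#S\geq n_0d_\omega\geq n_0d,$$
and equality holds throughout. This applies to any two dominant terms, so $m$ and $m'$ are the only ones. Moreover the heights of $S$ lie between theirs, and $S^3$ maps onto $\Lambda/\langle W\rangle$. The analogous statements hold at $\omega'$ if it is folded.

Consequently there is a monomial $M=mW^i$ such that $Me\mu/u\sim x^nq$, where $q$ is a product of three large elements. Comparing (\ref{triple}) with $x^nq$, we see that $(f,uf_u,vf_v)/M$ has the same limit at both ends.

At each end, the biggest of $f,uf_u,vf_v$ has absolute value $\|f\|$. This is clear if $\|T\|=\|f\|$; otherwise it holds because $b$ has at most two dominant terms. So $\|f\|=\|M\|$ at both ends. Subtracting the contribution of $T$, we find that
\begin{equation}\label{pair}
(b,ub_u)/M\ \text{has the same nonzero limit at both ends.}
\end{equation}
In particular $\omega'$ is active. If $|u(\omega)|=|u(\omega')|$, then (\ref{pair}) gives $m\sim M\sim m'$, contradicting (\ref{distinct}).

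So the two radii differ, and the intervals spanned by the dominant heights of $b$ at $\omega$ and $\omega'$ share at most one point. They cannot both contain the heights of $S$. Hence $b$ has a single dominant term $m''$ at $\omega'$. By (\ref{pair}) it is neither $m$ nor $m'$.

Say that $m$ is the one of these two whose height is nearer to that of $m''$. Since $\|M\|=\|b\|$ at both ends, the height of $M$ lies strictly between those of $m$ and $m''$. It is congruent to that of $m$ modulo $d$. So the heights of $m$ and $m''$ differ by more than $d$, and $d_{\omega'}>d$. But Proposition \ref{clifford} gives $n_0d_{\omega'}\leq2\,\#S=n_0d$, a contradiction.
\end{proof}

\begin{lemma}\label{disc}
In a disc chart no end is folded. If both ends are active, then $b$ has the same dominant term at both. If this term involves $u$, then $u(\alpha)>0$.
\end{lemma}

\begin{proof}
Write $b=m_0+m_1+\cdots$, with $m_k$ of degree $k$ in $u$. We may assume that a nonconstant term of $b$ is dominant at some active end, since otherwise there is nothing to prove.

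Here $S\subset\Lambda_0$, and the height is the degree in $u$. By Proposition \ref{clifford}, $\#S\geq n_0/2$ and only $m_0,m_1,m_2$ can be dominant at an active end. If $m_2$ is, then $S=\Lambda_0$. In any case, either $S^3=\Lambda_0$ or $S$ is a subgroup of index $2$. Indeed, if $S$ is not a subgroup, then $\#(S\cdot S)+\#S>n_0$.

Put $J=\{f,G\}$, and let $c$ be the constant $m_1\mu/u$. As $T$ and $\mu$ do not involve $u$, we have for each of the three norms
\begin{equation}\label{J}
J=\mu b_u+o(\mu f/u).
\end{equation}

\smallskip
\noindent(i) {\em Suppose that some active end $\omega$ is folded, or has $m_0$ as dominant term.} Then $\|f\|_\omega=|M|$ for a constant $M$ with class in $\Lambda_0$, namely $m_0$ or $m_1^2/m_2$. Since $M^2\in S^3$, Lemma \ref{rule} applied to $f^2$ gives $|f|\leq|M|$ at both ends. Hence $\|T\|\leq\max(|M|,\|b\|)\leq\|b\|_\beta$ at both ends. So $\beta$ is active, and the corner norm of $f$ is $\|b\|_\beta$. Thus the error in (\ref{J}) is smaller than $\|\mu b/u\|_\beta$ at both ends.

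If $m_1$ and $m_2$ are both dominant at $\beta$, then $c\in S$. By Lemma \ref{rule}, $J/c$ has the same limit at both ends. This gives $m_2\sim m_1$, contradicting (\ref{distinct}).

Hence $b=m_0+m_r+o(b)$ at $\beta$, where $r\in\{1,2\}$ and $m_r$ is dominant. We claim that $M\mu\sim x^nq$ for some $q\notin I$. This is clear if $S^3=\Lambda_0$. Otherwise $r=1$, so $J\sim c$, and $\Lambda_0=S\cup cS$ by Proposition \ref{clifford}(2). We can then take for $q$ a large element, or a large element times $J$.

By Lemma \ref{rule}, $(f,vf_v)/M$ has the same finite limit at both ends. It follows first that $\|T\|\leq|M|$, and then that $|m_r(\beta)|=|M|$, because $|m_0|\leq|M|$. Subtracting $T$ and $m_0$ from $f$, we obtain $m_r\sim M$. For $r=1$ this contradicts (\ref{distinct}). For $r=2$ it forces $u(\alpha)/u(\beta)\to-1$. Then by (\ref{J}) the element $J\notin I$ has opposite signs at the two ends, which is impossible. So case (i) does not occur.

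\smallskip
\noindent(ii) By (i) and Lemma \ref{unfolded}, both ends are active, each with a single dominant term $m_1$ or $m_2$. If these differ, they are $m_1$ at $\alpha$ and $m_2$ at $\beta$. Then $c\in S$, and by (\ref{J}) the limit of $J/c$ is finite at $\alpha$ and infinite at $\beta$. This contradicts Lemma \ref{rule}.

So the dominant term is the same $m_r$ at both ends. By Lemma \ref{unfolded} we have $m_r\sim f$ or $m_r\sim vf_v$ with $f_z\notin I_j$, so $m_r$ has the same sign at both ends. The same is true of $J\notin I$, and $J\sim\mu m_r/u$. Hence $u(\alpha)>0$.
\end{proof}

\medskip
We can now prove Theorem \ref{algorithm}.

\begin{proof}
We start from the chart adapted to $I_2$, and show how to pass from $I_j$ to $I_{j+1}$ for $j<N$.

By the three lemmas,
\begin{equation}\label{quasi}
f=m_1+\dots+m_r+o(m_1)\qquad\text{with}\quad m_1\sim\dots\sim m_r,
\end{equation}
where the $m_i$ now denote terms of $T$ and at most one term of $b$. Consider a disc chart. If some $m_i$ involves $u$, then $u(\alpha)>0$, and from now on we regard the chart as an annulus chart. If not, (\ref{quasi}) also holds for the corner norm. Indeed, this needs proof only when $|v(\alpha)|>|v(\beta)|$. In that case the nonconstant terms of $b$ have corner norm less than $\|f\|_\beta\leq\|f\|_\alpha$, and we conclude by (\ref{split}).

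As $f$ is generic, every element of $I_j$ is a real combination of the $m_i$, up to $o(m_1)$. There are two cases.

\smallskip
\noindent(1) {\em We have $f\sim m_1$.} Then every element of $I_j\setminus I_{j+1}$ is regular, and the chart is adapted to $I_{j+1}$. If it has just become an annulus chart, condition (4) holds with $e=f$, by (\ref{J}).

\smallskip
\noindent(2) {\em The quotient $f/m_1$ tends to $0$ at both ends.} Then $r\geq2$ and $\|T\|=\|f\|$. This cannot happen if $G\in I_j$, because Definition \ref{adapted}(3) then gives $\|T\|_\omega\leq|G(\omega)|=|f(\omega)|$. So $G\notin I_j$.

From $m_1\sim m_2$ we get a real monomial $\rho$ in $u$ such that $v/\rho\to1$ at both ends. It is a constant if we are still in a disc chart. We can write $f=Mp(v/\rho)+o(M)$, with $M$ a monomial in $u$ and $p$ a real polynomial. Here $p(1)=0$, and $p'(1)\neq0$ because $vf_v\sim m_1$.

An inequality between two monomials in $u$ and $v/\rho$ which holds at both ends holds on the whole annulus, or disc. By Hensel's lemma $f$ has a real analytic root $v=\sigma_1(u)=\rho+o(\rho)$ there. We pass to the chart given by $f$ and $\sigma+\sigma_1$, with coordinate $v'=v-\sigma_1$.

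At both ends $|v'|<|\rho|$ and $f\sim f_zv'$, so $v'$ has the same nonzero sign at both. The Gauss norms with $\|v'\|=|\rho|$ are the former norms. An element outside $I_j$ had the form $M'p_1(v/\rho)+o(M')$ with $p_1(1)\neq0$, and it becomes $p_1(1)M'+o(M')$. An element of $I_j$ had the form $Mp_2(v/\rho)+o(M)$, with $p_2(1)=0$ since it is at most as big as $f$ at the ends. This gives conditions (1), (2) and (3) of Definition \ref{adapted} for $I_j$.

For condition (4), the element $e$ becomes a nonconstant monomial in $u$, up to smaller terms. If the chart has just become an annulus chart, the former $G$, which becomes $\mu\rho+o(\mu\rho)$, serves as $e$.

So the new chart is adapted to $I_j$, and its polynomial $G$ lies in $I_j$. Repeating the argument in this chart, we are necessarily in case (1).
\end{proof}

\section{Connectedness and piecewise polynomial functions}

\begin{theorem}\label{connected}
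Let $\alpha,\beta\in\Sper\R[x,y,z]$, and let $g_1,\dots,g_s$ be polynomials with $g_i^3\notin\langle\alpha,\beta\rangle$. Then $\alpha$ and $\beta$ lie in the same connected component of $\{g_1\cdots g_s\neq0\}$.
\end{theorem}

\begin{proof}
By Theorem \ref{height2} we may assume that we are in the situation of \S\ref{reduction}. Take the chart of Theorem \ref{algorithm}. The function $\sigma$ is continuous and semialgebraic over $\RR$, since it is the unique root of $G$ within a suitable distance of a long truncation of its series, and this root is simple. It suffices to join $\alpha$ to $\beta$ in the $(u,v)$-plane over $\RR$, by a semialgebraically connected set in the domain of the chart on which no $g_i$ vanishes. Specializing $x$ to a small positive real number then proves the theorem. We may assume that $v>0$ at both ends.

In a disc chart, move from $\alpha$ to $(0,v(\alpha))$, then to $(0,v(\beta))$, and then to $\beta$, along straight segments. The dominant terms of $g_i$ do not involve $u$, their quotients keep their limits, and the other terms remain smaller. So $g_i$ does not vanish on this path.

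In an annulus chart, consider the rectangle with opposite vertices $\alpha$ and $\beta$. All but finitely many terms of $g_i$ are smaller than its dominant terms on the whole rectangle. Divide each of the remaining terms by a dominant one, and require that this monomial lie between its values at $\alpha$ and $\beta$. These conditions define a subset containing $\alpha$ and $\beta$, on which no $g_i$ vanishes. A set given by such binomial inequalities over $\R$ is convex in logarithmic coordinates. By transfer, our set is semialgebraically connected.
\end{proof}

\begin{theorem}\label{PB}
Every piecewise polynomial function $\varphi:\R^3\to\R$ of class $C^2$ can be written as $\sup_i\inf_jf_{ij}$, with finitely many $f_{ij}\in\R[x,y,z]$.
\end{theorem}

\begin{proof}
We follow the deduction in \cite{LMSS1}, keeping track of the order of vanishing along the walls. Let $\varphi_1,\dots,\varphi_r$ be the distinct polynomials occurring in $\varphi$, and let $\mathcal G$ be the set of irreducible factors, up to scalars, of their differences. Call {\em cells} the connected components of the set where no element of $\mathcal G$ vanishes. On the closure of a cell, $\varphi$ equals a single $\varphi_i$.

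Fix $\alpha,\beta$, and let $g_1,\dots,g_s$ be the elements of $\mathcal G$ whose cubes are not in $I=\langle\alpha,\beta\rangle$. By Theorem \ref{connected}, $\alpha$ and $\beta$ lie in one component $\Omega$ of $\{g_1\cdots g_s\neq0\}$. Each of them lies in the closure of a cell contained in $\Omega$.

Removing a semialgebraic set of dimension at most $1$ does not disconnect $\Omega$. So these two cells are joined by a chain of cells in $\Omega$, in which consecutive cells meet along a smooth piece of a surface $g=0$, with $g\in\mathcal G$ and $g^3\in I$. Since $\varphi$ is $C^2$, the difference of the two corresponding polynomials vanishes to order $3$ along this piece. It is therefore divisible by $g^3$, and lies in $I$. Summing along the chain gives $\varphi_\alpha-\varphi_\beta\in I$. This does not depend on the choice of $\varphi_\alpha$ and $\varphi_\beta$, as $I$ contains the supports of $\alpha$ and $\beta$. We conclude by Theorem \ref{madden}.
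\end{proof}

\begin{cor}
Let $g\in\R[x,y,z]$ and let $\Omega$ be a union of connected components of $\{g\neq0\}$. The function equal to $g^3$ on $\Omega$ and to $0$ elsewhere is a finite supremum of infima of polynomials.
\end{cor}

\begin{remark}
With $g$ in place of $g^3$, this statement is a form of Madden's separation conjecture in three variables; see \cite{LMSS1}. Our proof uses the third power in (\ref{triple}) and through the set $S^3$. We do not know whether Theorem \ref{connected} holds with exponent $2$, which would give Theorem \ref{PB} for $C^1$ functions, or with exponent $1$, which would give the full conjecture on $\R^3$.
\end{remark}

\end{document}
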